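# The Age Region of a Multi-Hop Network, up to Constant Factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many sources share a multi-hop network with unreliable, interfering links. Which vectors of average ages can their monitors attain? We show that the answer is a flow condition, up to factors that do not grow with the size of the network or the number of sources. A monitor can have age of order $A$ when the network can supply it with updates at rate $1/A$ along routes of at most $A$ hops, and only then.

For unicast on prescribed routes the gap is $O(\kappa)$, where $\kappa$ is the interference degree, whatever the link reliabilities. With free routing it is $O(\kappa+1/p_{\min})$, where $p_{\min}$ is the least link success probability. Both bounds are attained by polynomial-time policies. For multicast and broadcast, with a separate target for every monitor, the gap is $O(\chi/p_{\min})$, where $\chi$ is the chromatic number of the conflict graph. The proofs rest on a product form for last-come-first-served scheduling on an arbitrary conflict graph, and on a multiscale scheduler for multicast trees.

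## 1. Introduction

Yates [1] showed how to compute the distribution of the age of information when the movement of updates through a network is given. On a line of links that sample their predecessors independently, the age is a sum of independent per-hop terms. This paper addresses the design question behind that analysis: how fresh can a network keep its monitors when many sources compete for its links?

**Known results on age.** For one source without interference, Bedewy, Sun and Shroff [2] identified the optimal policy on memoryless links. Maranzatto and Michelen [3] identified the age on any graph of Poisson links with a first-passage time. For many sources on a single hop, constant-factor policies are known [4, 5]. There are also guarantees for one sender using several paths [6], and bounds for all-to-all updating [7].

The general problem was studied by Tripathi, Talak and Modiano [8], who write:

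> "Finding low complexity near optimal scheduling and routing schemes for AoI minimization which handle general network topologies, interference constraints, cost functions, different types of flows and link reliabilities has remained an open problem."

They optimize over stationary randomized policies, the slotted form of Yates's sampling networks, and propose two adaptive heuristics. The best stationary randomized policy can lose a factor linear in the network size. If $L$ sources share a line of $L$ reliable links, its average age is $L^2$, while pipelining gives at most $2L$. To my knowledge, no size-independent guarantee was known for the general multi-source, multi-hop problem.

**Known results on delay.** Building on Leighton, Maggs and Rao [9], Andrews et al. [10] obtained delay $O(\text{hops}+1/\text{rate})$ for unicast on fixed paths of reliable, non-interfering links. This yields Theorem 2(a) below in that special case, up to constants.

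Under interference, the following are known.

- Jagabathula and Shah [11] obtain mean delay $O(\text{hops})$ at a constant loss of throughput, with constants derived for primary interference.
- Huang, Lin and Wang [12] treat general interference, with delay of order hops *divided by* rate.
- Pei et al. [13] allow routing, with delay roughly quadratic in the target and a nearly logarithmic loss of throughput.

For multicast trees with congestion $C$ and depth $D$ in an $n$-node network, Haeupler, Hershkowitz and Wajc [14] give schedules of length $O(C+D+\log^2 n)$. They also prove that $O(C+D)$ is impossible.

**What is new.** We prove a converse valid for every causal policy, and matching achievability results that hold for all source–monitor pairs at once. The unicast result covers arbitrary conflict graphs. The multicast result has no logarithmic term. It avoids the lower bound of [14] by giving each monitor an exponential tail bound instead of a hard deadline.

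## 2. Model and results

We use the model of [8], with interference described by a conflict graph.

The network is a directed graph $(V,E)$ with $n$ nodes. Source $k$ sits at node $s_k$, has a set of monitors other than $s_k$, and may use the links in a set $E_k\subseteq E$. *Unicast* means one monitor per source. Routes are *prescribed* if every $E_k$ is a tree directed away from $s_k$. In that case $P_{k,v}$ denotes the route to $v$.

Slot $t$ is the interval $[t,t+1)$. In each slot the policy activates an independent set of a *conflict graph* $H$ on $E$, and chooses one source for each active link. Link $e$ is on with probability $p_e>0$, independently across links and slots. An active link that is on delivers its tail's freshest update of the chosen source.

Sources generate updates at will. Thus $\Delta_{k,s_k}\equiv0$, all ages start at $0$, and for $v\ne s_k$,

$$\Delta_{k,v}(t+1)=1+\min\bigl(\{\Delta_{k,v}(t)\}\cup\{\Delta_{k,u}(t):(u,v)\text{ delivers for }k\text{ in slot }t\}\bigr).$$

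A policy may be centralized and randomized and may use the entire past. It does not know current or future link states. A vector $A=(A_{k,v})$ is *achievable* if some policy has

$$\bar\Delta_{k,v}:=\limsup_{\tau\to\infty}\frac1\tau\sum_{t=1}^{\tau}\mathbb E\,\Delta_{k,v}(t)\le A_{k,v}$$

for every source $k$ and each of its monitors $v$.

Let $N[e]$ consist of $e$ and the links that conflict with it. The *interference degree* $\kappa$ is the largest size of an independent set inside some $N[e]$. It equals $1$ for wired networks and for a single shared channel, and it is at most $2$ under primary interference. Let $\chi$ be the number of colours in a proper colouring of $H$; for wired networks $\chi=1$. For a path $P$, put $\ell(P)=\sum_{e\in P}1/p_e$.

**Definition.** A vector $A$ is *flow-feasible* if there are rates $f_{k,T}\ge0$, indexed by trees $T\subseteq E_k$ directed away from $s_k$, with the following properties. Write $f(e)=\sum_k\sum_{T\ni e}f_{k,T}$.

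- **(F1)** The vector $(f(e)/p_e)_{e\in E}$ lies in the convex hull of the independent sets of $H$.
- **(F2)** For each monitor $v$ of $k$, the trees of $k$ that reach $v$ in at most $A_{k,v}$ hops have total rate at least $1/A_{k,v}$.
- **(F3)** If routes are prescribed, then $\ell(P_{k,v})\le A_{k,v}$.

**Theorem 1 (converse).** If $A$ is achievable, then $2A$ is flow-feasible.

Set $(\sigma,\rho)=(1,\,p_{\max}/p_{\min})$ if routes are prescribed, and $\sigma=\rho=1/p_{\min}$ otherwise. Throughout, $\xi$ is an exponential random variable of mean one, $\preceq$ denotes stochastic domination, and $C$ denotes an absolute constant.

**Theorem 2 (achievability).** Let $A$ be flow-feasible. In each case below, one policy gives the stated bound for all $k$, $v$ and $t$.

- **(a)** For unicast, $\Delta_{k,v}(t)\preceq(8\sigma+48\kappa\xi)\,A_{k,v}$.
- **(b)** For arbitrary monitor sets, $\Delta_{k,v}(t)\preceq C\chi\rho\,(1+\xi)\,A_{k,v}$.
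- **(c)** For arbitrary monitor sets, prescribed routes and $n\ge3$, $\Delta_{k,v}(t)\preceq C\kappa\log n\log\log n\,(1+\xi)\,A_{k,v}$.

For example, consider wired networks with $p_{\min}\ge1/2$. Theorems 1 and 2(b) determine the whole age region within one universal constant, for every topology and every mixture of unicast, multicast and broadcast traffic.

**Corollary 3.** Fix $q\ge1$ and positive weights $w_{k,v}$. Consider minimizing the weighted sum of the long-run averages of $\mathbb E\,\Delta_{k,v}^q$.

For unicast, given $\kappa$, there is a policy with approximation ratio $(16\sigma+96\kappa)^q\,\mathbb E\,\xi^q$, up to the accuracy of solving a convex program. It needs polynomial preprocessing time and polynomial expected time per slot on average.

For multicast on prescribed trees, given $\kappa$ and a colouring, the same holds with ratio $O_q\bigl(\min\{\chi\rho,\ \kappa\log n\log\log n\}^q\bigr)$.

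The constants have not been optimized. Section 7 shows which dependencies are unavoidable.

## 3. Proof of the converse

Fix a policy achieving $A$ and a horizon $\tau$. A node *adopts* an update when that update becomes its freshest one. Attribute each adoption to one successful transmission that delivered it.

For each source $k$ and timestamp in $\{1,\dots,\tau\}$, the adoptions up to time $\tau$ form a tree directed away from $s_k$. A node at depth $d$ adopts the update at age at least $d$. Let $f^\tau_{k,T}$ be the expected number of timestamps whose tree is $T$, divided by $\tau$. These numbers lie in $[0,1]$. Let $f$ be a subsequential limit as $\tau\to\infty$.

**(F1).** Each success on $e$ accounts for at most one tree edge. The expected number of successes is $p_e$ times the expected number of activations. The activation frequencies lie in the convex hull of the independent sets. That hull is closed, and it is preserved by decreasing coordinates towards zero. This gives (F1).

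**(F2).** Put $a=2A_{k,v}$. Then

$$\sum_{t=1}^\tau\mathbb E\,(a-\Delta_{k,v}(t))^+\ \ge\ a\tau/2-o(\tau).$$

While $v$ holds a given update, its age takes distinct positive integer values, none smaller than its depth in that update's tree. So the update contributes at most $\sum_{i\ge1}(a-i)^+\le a^2/2$ to the sum, and nothing if the depth exceeds $a$. The initial update also contributes at most $a^2/2$. Hence the trees that reach $v$ within $a$ hops have limiting rate at least $1/a$.

**(F3).** Let $P_{k,v}=(e_1,\dots,e_m)$. Going backward from $t$, find the last slot in which $e_m$ was on, then the last earlier slot in which $e_{m-1}$ was on, and so on. No update generated after the final slot found can have reached $v$ by time $t$. Thus $\Delta_{k,v}(t)$ dominates the minimum of $t$ and a sum of independent geometric variables with means $1/p_{e_i}$. This is the sampling decomposition of [1], and it gives $A_{k,v}\ge\ell(P_{k,v})$. ∎

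## 4. Paths: a product form on any conflict graph

Consider paths labelled by sources. A path is *traversed* during a set of slots if its links deliver for its source, in order, in strictly increasing slots of that set.

**Proposition 4.** Suppose finitely many labelled paths have rates $f_P$, and $f(e)=\sum_{P\ni e}f_P$ satisfies

$$\sum_{e'\in N[e]}f(e')/p_{e'}\le\kappa\qquad\text{for all }e.\tag{1}$$

Then one policy has the following property. Let $\mathcal G$ be any set of these paths, with total rate $\lambda>0$ and mean length $\ell=\lambda^{-1}\sum_{P\in\mathcal G}f_P\,\ell(P)$. For all integers $t\ge m\ge1$,

$$\mathbb P\bigl(\text{no path of }\mathcal G\text{ is traversed in slots }t-m+1,\dots,t-1\bigr)\le\exp\Bigl(-\frac{\lambda(m-8\ell)}{48\kappa}\Bigr).\tag{2}$$

Note that (F1) implies (1), by the definition of $\kappa$.

### 4.1 The policy

The policy simulates a system of *tokens* in continuous time. Tokens of path $P$ are born as a Poisson process of rate $a_P=f_P/(12\kappa)$. A token sits on one link of its path and is either *trying* or *done*. It is born trying on the first link.

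Two tokens *conflict* if their links are equal or adjacent in $H$. A token is *free* if it arrived on its current link later than every conflicting token arrived on its own.

A token born at time $s$ *ticks* at times $s+1,s+2,\dots$. At a tick it does nothing unless it is free. A free token acts as follows.

- If it is trying, it activates its link for its source in the slot containing the tick. It becomes done if the transmission succeeds.
- If it is done, it arrives, trying, on the next link of its path. If there is no next link, it is removed.

**This is a valid policy.** Whether a token becomes done in slot $t$ affects nothing in the simulation until slot $t+1$. So the activations of slot $t$ can be computed at time $t$, after drawing that slot's births.

A token that transmits in slot $t$ stays on the same link throughout that slot. If two such tokens conflicted, the one that arrived earlier would not be free at any time in the slot. Hence the activated links are distinct and independent.

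### 4.2 The stationary law

A token's *state* $z$ records its path, its link, and whether it is trying or done. Its *phase* is its birth time modulo $1$. For a token of $P$ on link $e$, define

$$\nu(z)=a_P/p_e\ \text{ if trying},\qquad \nu(z)=a_P\ \text{ if done}.$$

Let $Q$ be the transition matrix of a free token at a tick, and let $a(z)$ be the birth rate into $z$. Direct substitution gives the traffic equations

$$\nu(z)=a(z)+\sum_{z'}\nu(z')Q(z',z),\qquad\sum_z\nu(z)Q(z,\text{removed})=\sum_z a(z).\tag{3}$$

Let $x_e$ be the total $\nu$-weight of the states on $e$. Then $x_e\le f(e)/(6\kappa p_e)$, so (1) gives

$$x(N[e]):=\sum_{e'\in N[e]}x_{e'}\le1/6.\tag{4}$$

A *configuration* is a finite set of tokens with states and distinct phases, together with an acyclic orientation of their conflict relation. Edges point from earlier to later arrivals, so the free tokens are the sinks. Observed at integer times, the configuration is a Markov chain.

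Define a measure $\mu$ on configurations. On configurations with $r$ tokens it is $\frac1{r!}\prod_{i=1}^r\nu(z_i)\,du_i$, where the $u_i\in[0,1)$ are the phases, times counting measure on acyclic orientations. Its total mass is

$$Z(x)=\sum_{r\ge0}\frac1{r!}\sum_{e_1,\dots,e_r}x_{e_1}\cdots x_{e_r}\,\mathrm{ao}(e_1,\dots,e_r).$$

Here $\mathrm{ao}$ counts the acyclic orientations for tokens on the listed links. This is the generating function of heaps of pieces [16]. We bound it by a tree estimate of the kind used in cluster expansions [17].

**Lemma 5.** If $x,y\ge0$ and $(x+y)(N[e])\le1/3$ for all $e$, then

$$Z(x+y)\le Z(x)\exp\Bigl(2\sum_e y_e\Bigr)<\infty.$$

*Proof.* Let $Z_R$ be the series truncated at degree $R$. Differentiating in $x_e$ adds a distinguished token on $e$. Given an acyclic orientation, let $S$ be the set of tokens reachable from the distinguished one, including itself. All edges between $S$ and its complement point into $S$. So the orientation is determined by $S$ and its restrictions to the two parts.

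The possible orientations of $S$ inject into the spanning trees of the conflict relation on $S$. To see this, give each token its longest-path distance from the distinguished token. Join every other token to its least-labelled neighbour at distance one less. The resulting tree determines the distances, and the distances determine the orientation.

There are $(m+1)^{m-1}$ labelled trees on $m+1$ vertices. At a point whose neighbourhood sums are at most $1/3$, summing over the links of the $m$ non-root vertices of a fixed tree gives at most $3^{-m}$. Therefore

$$\partial_eZ_R\le Z_R\sum_{m\ge0}\frac{(m+1)^{m-1}}{m!}\,3^{-m}\le2Z_R.$$

The last step holds because the series is the least positive solution of $t=\exp(t/3)$, and $\exp(2/3)<2$.

Integrate from $0$ to $x$ and from $x$ to $x+y$, and let $R\to\infty$. ∎

By (4), $Z(2x)<\infty$. So $\pi=\mu/Z(x)$ is a probability measure under which the number of tokens has an exponential moment.

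**Lemma 6.** The law $\pi$ is stationary.

*Proof.* The argument is a discrete-time form of partial balance [15]. Divide $[0,1)$ into intervals of equal length $h$. For such an interval $I$, let $K_I$ be the kernel that processes the ticks and births with phases in $I$. The one-slot kernel $K$ is the product of the $K_I$ in order. We show that $\|\mu K_I-\mu\|=O(h^2)$ in total variation, uniformly in $I$. The implied constants may depend on the network.

Let $\mu'$ be the restriction of $\mu$ to configurations with at most one phase in $I$. Then $\|\mu-\mu'\|=O(h^2)$. For small $h$, define a kernel $K'$ on these configurations.

- If no token has phase in $I$, then with probability $ha_P$, for each $P$, add one token of $P$ with uniform phase in $I$. Otherwise do nothing.
- If one token has phase in $I$, process its tick and allow no births.

In the first case $K'$ differs from $K_I$ by $O(h^2)$. In the second it differs by $O(h)$, on a set of mass $O(h)$. So $\|\mu'K_I-\mu'K'\|=O(h^2)$.

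We claim that $\mu'K'=\mu'$ exactly. Configurations whose token in $I$ is not free are fixed by $K'$. Group the others by the configuration $\omega$ of the tokens outside $I$. A group consists of $\omega$ itself and the configurations obtained by adding one token $(z,u)$, with $u\in I$, as a sink.

A token can be added as a sink in exactly one way, whichever link it occupies. So the weights within the group are proportional to $1$ for $\omega$ and to $\nu(z)\,du$ for the others. The kernel $K'$ keeps each group within itself, and (3) says exactly that it preserves these weights. This proves the claim.

Markov kernels contract total variation. Telescoping over the $1/h$ intervals therefore gives $\|\mu K-\mu\|=O(h)$. Let $h\to0$. ∎

### 4.3 Proof of Proposition 4

Start the simulation from $\pi$. Put $a=\lambda/(12\kappa)$, and let $X$ be the number of tokens of $\mathcal G$ present at time $t$. Let $y\le x$ be the part of $x$ contributed by $\mathcal G$. Then $\sum_e y_e\le2a\ell$, and Lemma 5 gives

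$$\mathbb E\,2^X=Z(x+y)/Z(x)\le\exp(4a\ell).$$

Let $B$ count the tokens of $\mathcal G$ born in $[t-m,t)$. It is Poisson with mean $am$, so $\mathbb E\,2^{-B}=\exp(-am/2)$.

If one of these tokens is removed before time $t$, its path was traversed in the slots listed in (2). Otherwise $X\ge B$. By Cauchy–Schwarz,

$$\mathbb P(X\ge B)\le\mathbb E\,2^{(X-B)/2}\le\bigl(\mathbb E\,2^X\;\mathbb E\,2^{-B}\bigr)^{1/2}\le\exp(2a\ell-am/4).$$

This is (2). ∎

**Starting empty.** Sampling from $\pi$ is unnecessary for long-run guarantees. From any configuration, the system empties after sufficiently many slots with no births and no failed transmissions. The empty configuration is thus an accessible, aperiodic atom of positive $\pi$-mass.

The law of the chain started there converges to $\pi$ in total variation. By stationarity, it is also bounded by $\pi/\pi(\emptyset)$ at all times. Hence $\mathbb E\,2^X$ converges to its stationary value. So (2) holds with an extra factor $1+o(1)$ as $t\to\infty$, uniformly in $m$.

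### 4.4 Proof of Theorem 2(a)

For each source keep only the trees counted in (F2), and prune each to its path to the monitor. Scale the rates down so that their total is $\lambda=1/A_{k,v}$. Condition (1) still holds. Each path has $\ell(P)\le\sigma A_{k,v}$, by (F3) for prescribed routes and by the hop bound otherwise.

A traversal in slots $t-m+1,\dots,t-1$ implies $\Delta_{k,v}(t)<m$. Also $\Delta_{k,v}(t)\le t$ always. So (2) gives $\Delta_{k,v}(t)\preceq8\ell+48\kappa\xi/\lambda$. ∎

### 4.5 Proof of Theorem 2(c)

For each source $k$ and integer $i$, take the union of the routes to the monitors with $2^{i-1}<A_{k,v}\le2^i$. The heavy-path decomposition splits this tree into edge-disjoint directed paths so that each route meets at most $b=1+\lfloor\log_2n\rfloor$ of them. Each path has $\ell(P)\le2^i$ by (F3). Give it rate $2^{-i-1}$.

Summing the geometric series, source $k$ places on link $e$ a rate of at most $\max\{1/A_{k,v}:e\in P_{k,v}\}$. By (F2) this is at most $\sum_{T\ni e}f_{k,T}$, so (1) holds.

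Fix a monitor of class $i$ and $y\ge0$. Put

$$m=\bigl\lceil2^i\bigl(8+96\kappa(\ln b+y)\bigr)\bigr\rceil.$$

Assign consecutive intervals of length $m$, ending at $t$, to the paths that its route meets, in order. By (2) and a union bound, all these paths are traversed in their intervals with probability at least $1-\exp(-y)$. In that event $\Delta_{k,v}(t)\le bm$. If $t<bm$, this inequality holds anyway. ∎

## 5. Trees: removing the logarithm

Copies of an update are created simultaneously where its tree branches, so the product-form argument does not apply to trees. We use a different method.

**Proposition 7.** Suppose tree rates satisfy $f(e)\le1$ for all $e$. Then one policy has the following property. Whenever the trees of $k$ that reach $v$ within $D$ hops have total rate at least $\lambda$,

$$\Delta_{k,v}(t)\preceq C\,\frac{\chi}{p_{\min}}\Bigl(D+\frac1\lambda\Bigr)(1+\xi).$$

**Proposition 7 implies Theorem 2(b).** Apply it to the rates $f/p_{\max}$, which is allowed by (F1). Take $1/\lambda=p_{\max}A_{k,v}$. In general take $D=A_{k,v}$. For prescribed routes, (F3) allows $D=p_{\max}A_{k,v}$.

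The proof builds a hierarchy of increasingly reliable scheduling services, at bounded total cost in speed and capacity. Random delays at many scales come from [9, 10], and retrying failed packets at many scales appears in [18]. With trees, one congestion event can affect arbitrarily many branches. Section 5.3 handles this with a retry rule whose analysis needs no independence between simultaneous failures.

### 5.1 Requests, services and parameters

A *request of length $L$* is a finite rooted forest of *tasks*. Each task has a source, a link, and an integer *nominal time* in $[0,L)$. We require:

- a child has its parent's source and a strictly later nominal time;
- a child's link starts where its parent's link ends;
- no component uses a link twice.

We count a task among its own ancestors, so it has at most $L$ of them. A task is *served* in an interval if the path from its root through the task is traversed in that interval. Deleting tasks from a request leaves a request, in which the children of deleted tasks become roots.

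For a window length $w$, a *cell* is a link together with a window $[iw,(i+1)w)$ of nominal times. A request is *$(w,c)$-admissible* if every cell on link $e$ contains at most $c(e)w$ tasks.

Fix a large absolute constant $j_0$. For $j\ge j_0$ put

$$L_j=((j-1)!)^6,\qquad w_j=((j-2)!)^6,\qquad\varepsilon_j=\exp(-j^4).$$

Thus $w_{j+1}=L_j$ and $L_{j+1}=j^6L_j$.

The *depth* of a link in a tree is the depth of its head. The *level* of a depth $d\ge1$ is the largest $j\ge j_0$ with $L_j\le d$, or $j_0$ if there is none. A *band* is a maximal set of depths with the same level and the same value of $\lfloor\log_2d\rfloor$.

Let $f_B(e)$ be the total rate of the trees in which the depth of $e$ lies in band $B$. Then $\sum_Bf_B(e)\le1$. Define capacities by $c_{j_0}(e)=1$ and

$$c_j(e)=\Bigl(c_{j+1}(e)+\frac3{j^2}\Bigr)+\sum_{B\text{ of level }j}\Bigl(\frac{f_B(e)}2+\frac2{j^2}\Bigr).\tag{5}$$

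Level $j_0$ has $O(j_0\log j_0)$ bands, and each level $j>j_0$ has $O(\log j)$ bands. So $0<c_j(e)\le1$ for all $j$ if $j_0$ is large. In (5), the first bracket is reserved for running level $j+1$. The other brackets are reserved for the bands of level $j$.

A *level-$j$ service* divides real time into frames of $\theta_jL_j$ slots. At the start of each frame it accepts any $(w_j,c_j)$-admissible request of length $L_j$, which may depend on the entire past. Conditionally on that past and the request, each task is served in the frame with probability at least $1-\varepsilon_j$.

We will construct these services, all running simultaneously, with $\theta_j$ increasing and

$$\theta:=\sup_j\theta_j\le C\chi/p_{\min}.\tag{6}$$

We use one concentration estimate. Let $Y$ be Poisson or a sum of independent Bernoulli variables, with $\mathbb EY\le m\le2w_j$. For large $j_0$, Bernstein's inequality gives

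$$\mathbb P\bigl(1+Y>m+2w_j/j^2\bigr)\le\exp\bigl(-w_j/(6j^4)\bigr)\le\varepsilon_j.\tag{7}$$

**The base service.** Process the nominal times in order. At each one, every link has at most $w_{j_0}$ tasks. Let the colour classes of $H$ take turns, and attempt each task

$$r=\lceil(j_0^4+\ln L_{j_0})/p_{\min}\rceil$$

times. Then $\theta_{j_0}=w_{j_0}\chi r$. A task is unserved with probability at most $L_{j_0}(1-p_{\min})^r\le\varepsilon_{j_0}$.

Now suppose level $j$ is available. Put $g=j^2$ and $M=g^2L_j$, so that $L_{j+1}=gM$.

### 5.2 One step: spreading a request

A *step* lasts $g^2+g$ level-$j$ frames. It handles a $(w_{j+1},c_{j+1})$-admissible request of length $M$ as follows.

1. Delay each component by an independent uniform integer in $[0,gL_j)$.
2. Delete all tasks in every level-$j$ cell that now holds more than $(c_{j+1}(e)+3/g)w_j$ of them.
3. Cut what remains into consecutive requests of length $L_j$, and submit them in the successive frames.

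These submissions fit the reservation in (5).

**Claim.** Conditionally on the past, a given task is unserved in the step with probability at most $\eta:=2M\varepsilon_j$.

*Proof.* A task lands in a given level-$j$ cell with probability at most $w_j/(gL_j)$. It can do so only from one of $g+1$ windows of length $w_{j+1}=L_j$. So the expected occupancy of the cell is at most

$$(1+1/g)\,c_{j+1}(e)\,w_j\le(c_{j+1}(e)+1/g)\,w_j.$$

Tasks on the same link lie in different components, so their delays are independent. By (7), each task is deleted with probability at most $\varepsilon_j$.

A task is served in the step unless one of its at most $M$ ancestors is deleted, or is submitted and not served in its frame. A union bound proves the claim. ∎

### 5.3 One spare step nearly squares the error

A level-$(j+1)$ frame consists of $g+1$ steps. Hence $\theta_{j+1}=(1+j^{-2})^2\theta_j$, which gives (6).

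Split the incoming request by nominal time into *stages* $1,\dots,g$, each of length $M$. We maintain an ancestor-closed set of *finished* tasks, initially empty. An unfinished task is *ready* if all its ancestors in earlier stages are finished. In step $i$ we submit:

- all ready tasks of stage $i-1$, which we call *late*;
- all ready tasks of stage $i$ whose link carries no late task.

Nominal times are reduced modulo $M$. Each link carries tasks of only one stage, and no submitted parent and child lie in different stages. So this is an admissible request for a step.

A submitted task becomes finished if all its unfinished ancestors were also submitted and it is served in the step. Every finished task is therefore served in the level-$(j+1)$ frame.

**Few tasks are late.** Condition on the past at the start of the frame. Let $\alpha_i$ be the largest probability, over all $i'\le i$ and all tasks of stage $i'$, that the task is unfinished after step $i'$. Put $\alpha_0=0$. A task of stage $i$ can be unfinished after step $i$ only for one of three reasons.

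1. Its last ancestor in an earlier stage is unfinished after step $i-1$. This has probability at most $\alpha_{i-1}$.
2. The link of one of its stage-$i$ ancestors carries a late task. There are at most $M$ such links, each with at most $M$ tasks of stage $i-1$. This has probability at most $M^2\alpha_{i-1}$.
3. It is submitted, with all its unfinished ancestors, and is not served. This has probability at most $\eta$.

Thus $\alpha_i\le(1+M^2)\alpha_{i-1}+\eta$, and so $\alpha_g\le(2M^2)^g\eta$.

**Late tasks almost never fail.** Suppose a task is unfinished at the end of the frame. Take the first stage $i$ such that its last stage-$i$ ancestor $o$ is unfinished after step $i+1$. By minimality, all ancestors in earlier stages are finished after step $i$.

So $o$ is late in step $i+1$, is submitted with all its unfinished ancestors, and is not served. For fixed $i$, the task $o$ is late with probability at most $\alpha_g$. Conditionally on the past, it then fails with probability at most $\eta$.

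Since $M\le(j!)^6$, the total failure probability is at most

$$g\,(2M^2)^g\eta^2=\exp\bigl(O(j^3\log j)-2j^4\bigr)\le\varepsilon_{j+1}$$

for large $j_0$. This constructs the level-$(j+1)$ service. Its guarantee holds whatever else is submitted to lower levels within the reservations (5).

### 5.4 Proof of Proposition 7

Generate copies of each tree $(k,T)$ as a Poisson process of rate $f_{k,T}/(2\theta)$. A copy born at real time $s$ creates one task for each link of $T$. A link at depth $d$, of level $j$, is assigned to the level-$j$ service at nominal time

$$u=\lceil s/\theta_j\rceil+d+2L_j.$$

Here frame $i$ covers nominal times $[iL_j,(i+1)L_j)$. Tasks of one copy in the same frame keep their parent–child relations.

The frame containing this task lies within the real-time interval

$$\bigl[s+\theta_j(d+L_j),\ \ s+\theta_j(d+1+3L_j)\bigr].\tag{8}$$

In particular, every task is known before its frame begins.

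Precedence is also respected. Within a level, $u$ increases with depth. Across levels, the frame of a task of depth $L_{j+1}-1$ ends by $s+\theta_j(L_{j+1}+3L_j)$. Its child's frame starts no earlier than $s+2\theta_{j+1}L_{j+1}$, which is later.

The number of band-$B$ tasks in a cell on $e$ is Poisson with mean at most $f_B(e)w_j/2$. If it exceeds $(f_B(e)/2+2/j^2)w_j$, delete all these tasks. Submit the rest. By (5), every service then receives an admissible request.

Fix $k,v,D,\lambda$. Call a copy *good* if it belongs to $k$ and reaches $v$ within $D$ hops. A depth $d$ of level $j$ satisfies $L_j\le L_{j_0}d$. We can therefore choose $R=C\theta(D+1/\lambda)$ such that

$$R\ge2\theta/\lambda,\qquad R\ge\theta(d+1+3L_j)\ \text{ for every depth }d\le D\text{ of level }j.$$

Condition on the past at any time $s_0$. With probability at least $1-\exp(-1)$, a good copy is born in $[s_0+R,s_0+2R]$. Take the first such copy, and consider its tasks on the path to $v$.

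*Deletions.* Another task in the same band and cell as one of these tasks, of depth $d$, has depth within $d$ of it. Its birth time therefore differs by at most $\theta_j(d+w_j+1)\le R$, and so lies after $s_0$. Given the birth time and tree of the chosen copy, the other births after $s_0$ form a Poisson process whose intensity is at most the original one. By (7), each of our tasks is deleted with probability at most $\varepsilon_j$.

*Service failures.* The chosen copy is identified at its birth, before any of its frames start. So each of its tasks is submitted and unserved with probability at most $\varepsilon_j$.

The path has at most $L_{j+1}$ tasks of level $j$. The total failure probability is thus at most $\sum_{j\ge j_0}2L_{j+1}\varepsilon_j\le1/2$ for large $j_0$.

Combining these bounds with (8), node $v$ holds at time $s_0+3R$ an update generated after $s_0$, with conditional probability at least $1/4$. Applying this to $m$ consecutive intervals gives

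$$\mathbb P(\Delta_{k,v}(t)>3Rm)\le(3/4)^m.$$

This also holds when $t<3Rm$, since $\Delta_{k,v}(t)\le t$. Hence $\Delta_{k,v}(t)\preceq12R(1+\xi)$, and (6) completes the proof. ∎

## 6. Proof of Corollary 3

For unicast, choose for each source a flow $f^k$ in $E_k$, of value $\lambda_k$, from $s_k$ to its monitor. Solve the convex program

$$\min\sum_kw_k\lambda_k^{-q}\quad\text{subject to (1) for }f=\sum_kf^k,\qquad\sum_ef^k(e)/p_e\le\sigma\ \text{ for all }k.$$

By Theorem 1 and the pruning in Section 4.4, every policy of finite cost gives a feasible point with $\lambda_k=1/(2\bar\Delta_k)$. By Jensen's inequality, the value of the program is at most $2^q$ times the optimal cost.

Decompose each optimal flow into at most $|E|$ paths, discarding cycles. Their mean length is at most $\sigma/\lambda_k$. Proposition 4, started empty, gives

$$\limsup_t\mathbb E\,\Delta_k(t)^q\le\lambda_k^{-q}\,\mathbb E(8\sigma+48\kappa\xi)^q\le\lambda_k^{-q}(8\sigma+48\kappa)^q\,\mathbb E\,\xi^q.$$

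This proves the ratio. A slot is simulated in time polynomial in the number of tokens. By Lemma 5, that number has stationary moments polynomial in $|E|$.

For prescribed multicast trees, minimize $\sum w_{k,v}\lambda_{k,v}^{-q}$ subject to (1) and

$$\lambda_{k,v}\le1/\ell(P_{k,v}),\qquad f^k(e)\ge\lambda_{k,v}\ \text{ for }e\in P_{k,v},\qquad\sum_kf^k(e)\le p_e.$$

Again $\lambda_{k,v}=1/(2\bar\Delta_{k,v})$ is feasible. To obtain tree rates, give rate $dy$, for each $y>0$, to the union of the routes with $\lambda_{k,v}\ge y$.

The proofs of Theorem 2(b) and (c) used (F1) only through (1) and $f(e)\le p_e$. They therefore apply with $A_{k,v}=1/\lambda_{k,v}$. Only levels with $L_j\le\max(n,L_{j_0})$ are needed, so all requests have polynomial size. ∎

## 7. Limits of the characterization

**For multicast, the factor $\chi$ is necessary and (c) is nearly tight.** Take a complete $D$-ary tree of depth $D$ with reliable links, one source at the root and a monitor at every leaf. Let two links conflict when they share a tail. Then $\kappa=1$, $\chi=D$, and the constant vector $A\equiv D$ is flow-feasible.

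Now follow the spread of information generated at or after any fixed time. The $i$-th child of a node to be reached is reached at least $i$ slots after that node. Along the path to a uniformly random leaf, these ranks are independent and uniform on $\{1,\dots,D\}$. So at every sufficiently large time, at least half the leaves have age at least $D^2/2$. Some leaf therefore has average age at least $D^2/4$. The gap is at least $\chi/4=\Omega(\log n/\log\log n)$.

**Tail bounds cannot be replaced by hard deadlines.** In [14] there are wired multicast instances with congestion and depth $D$ for which every schedule needs $\Omega(D^2)$ slots. In these instances $A\equiv D$ is flow-feasible. Yet at every sufficiently large time, some monitor has age $\Omega(D^2)$.

**Efficient algorithms must lose nearly a factor $\kappa$.** Given any graph $H$, create one reliable single-hop flow for each of its vertices. By Theorem 1, the least achievable value of $\max_k\bar\Delta_k$ is at least half the fractional chromatic number of $H$. Cycling through colour classes shows that it is at most the chromatic number. These two numbers differ by a factor of at most $1+\ln|E|$ [19].

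The chromatic number is NP-hard to approximate within $|E|^{1-\epsilon}$ for every $\epsilon>0$ [20], and $\kappa\le|E|$. So this optimal age is NP-hard to approximate within $\kappa^{1-\epsilon}$.

**Very unreliable links with free routing need a different condition.** On a line of $1/p$ links of reliability $p$, conditions (F1) and (F2) hold with $A=1/p$, but the age is $1/p^2$. On the other hand, (F3) has no direct analogue under free routing. Join a source to $1/p$ relays by reliable links, and each relay to the monitor by a link of reliability $p$. Flooding gives age $O(1)$, although every route has $\ell(P)>1/p$.

Finding a characterization for free routing that is uniform in the reliabilities remains open. So does the case of activation constraints that no conflict graph describes.
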